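\documentclass[leqno,11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\newtheorem{rem}[theo]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\pa}{\overleftarrow}

\title{\bf A short proof of the limit theorems for the range\\ of a slow random walk on Galton-Watson trees}
\author{Claude}
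\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Andreoletti and Chen proved that, in the boundary case, the range at time $n$ of the randomly biased walk on a Galton-Watson tree is equivalent in probability to a constant times $n/\log n$. They also obtained the asymptotics of the number of visited sites in each generation of order $(\log n)^2$. We give a short proof of both results, based on optional stopping for one Markov chain on the integers. The same argument gives the asymptotics of the return times to the root, due to Hu and Shi. It also identifies the profile of the visited generations as the density of a Brownian exit time.

\section{Introduction}

Let $\T$ be a Galton-Watson tree with root $\phi$ and offspring $N$, and let $\en=(V(x),x\in\T)$ be a branching random walk indexed by $\T$, with $V(\phi)=0$. We denote by $|x|$ the generation of $x$, by $\pa{x}$ its parent and by $x_k$ its ancestor in generation $k$, and we write $z\le x$ if $z=x_k$ for some $k\le|x|$. An extra vertex $\pa{\phi}\notin\T$ serves as the parent of the root.

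Given $\en$, the walk $(X_n,n\ge0)$ starts from $\phi$. From $x\in\T$ it jumps to $\pa{x}$ with probability proportional to $e^{-V(x)}$, and to a child $z$ of $x$ with probability proportional to $e^{-V(z)}$. From $\pa{\phi}$ it jumps to $\phi$. The law of the environment is $\bP$, the annealed law is $\p$, and $\p^*$ is $\p$ conditioned on the survival of $\T$.

We work in the boundary case
\begin{equation}\label{H1}
1<\mu:=\bE[N]<\infty,\qquad \bE\Big[\sum_{|x|=1}e^{-V(x)}\Big]=1,\qquad \bE\Big[\sum_{|x|=1}V(x)e^{-V(x)}\Big]=0,
\end{equation}
and we assume that, for some $\theta\in(0,1]$,
\begin{equation}\label{H2}
\bE\Big[\sum_{|x|=1}e^{-(1+\theta)V(x)}\Big]<\infty,\qquad \bE\Big[\Big(\sum_{|x|=1}(1+|V(x)|)e^{-V(x)}\Big)^2\Big]<\infty .
\end{equation}
These are the hypotheses of \cite{AC}, except that their condition $\bE[\sum_{|x|=1}e^{\theta V(x)}]<\infty$ is weakened to $\mu<\infty$. They imply that $\sigma^2:=\bE[\sum_{|x|=1}V(x)^2e^{-V(x)}]\in(0,\infty)$. The following classical statement is the only result on branching random walks that we use.

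\begin{fact}[\cite{Big,Lyo} for $W_k$, \cite{BK,Aid,Che15} for $D_k$]\label{fact}
Under \eqref{H1} and \eqref{H2}, almost surely,
\[
W_k:=\sum_{|x|=k}e^{-V(x)}\to0\qquad\text{and}\qquad D_k:=\sum_{|x|=k}V(x)e^{-V(x)}\to D_\infty ,
\]
where $D_\infty$ is finite, and is positive on the survival set.
\end{fact}

The walk is recurrent \cite{LP,Far}: indeed $W_k$ is the total conductance of the edges between generations $k-1$ and $k$. It is also very slow. Its largest generation up to time $n$ is of order $(\log n)^3$ (Faraud, Hu and Shi \cite{FHS}), while $|X_n|$ is of order $(\log n)^2$ (Hu and Shi \cite{HS}). Let $T_x:=\inf\{m\ge1:X_m=x\}$, let $T^n_\phi$ be the time of the $n$-th return to $\phi$, and put
\[
R_n:=\sum_{x\in\T}\un_{\{T_x\le n\}},\qquad N_n(\ell):=\sum_{|x|=\ell}\un_{\{T_x<n\}},\qquad K_n(\ell):=N_{T^n_\phi}(\ell).
\]

Andreoletti and Debs \cite{AD} found that the mean of $K_n(\ell)$ is largest for $\ell$ of order $(\log n)^2$. Andreoletti and Chen \cite{AC} then obtained the limits in probability of these three quantities. They compare $K_n(\ell)$ with a truncated quenched mean, and prove the convergence of this mean by extending the argument of A\"id\'ekon and Shi \cite{AS} for the Seneta-Heyde norming. This requires a spinal decomposition, many estimates for conditioned random walks, and two theorems of \cite{HS}. Later works treat the heavy range \cite{ADi,Che22} and generalized ranges \cite{AK}, and quote \cite{AC} for the range itself. We know of no other proof.

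\subsection{Annealed results}

For $\gamma>0$, let
\begin{equation}\label{Theta}
\Theta(\gamma):=\frac{\pi\sigma^2}{2}\sum_{k\ge0}(-1)^k(2k+1)\,e^{-(2k+1)^2\pi^2\sigma^2\gamma/8}.
\end{equation}
This is the classical density of the exit time from $(-1,1)$ of a Brownian motion with variance $\sigma^2$ started at $0$. It is positive by Jacobi's identity $\sum_{k\ge0}(-1)^k(2k+1)q^{k(k+1)/2}=\prod_{k\ge1}(1-q^k)^3$. Let $\Lambda\in[\frac1{1+\mu},1]$ be the constant defined in \eqref{Lambda} below, and set
\[
\lambda(\gamma):=\Lambda\,\Theta(\gamma)>0,\qquad\text{so that}\qquad \int_0^\infty\lambda(\gamma)\,d\gamma=\Lambda .
\]
In the statements below, $\ell=\ell(n)$ is any integer sequence such that $\ell/(\log n)^2\to\gamma\in(0,\infty)$. We begin with one critical generation.

\begin{theo}\label{thN}
As $n\to\infty$, $\displaystyle\ \frac{(\log n)^3}{n}N_n(\ell)\to\frac{\sigma^2}{4}\lambda(\gamma)$ in $\p^*$-probability.
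\end{theo}

At the return times, the limits depend on the environment.

\begin{theo}\label{thK}
Let $p_\phi$ be the quenched probability of a jump from $\phi$ to $\pa{\phi}$. In $\p^*$-probability,
\[
\frac{(\log n)^2}{n}K_n(\ell)\to\lambda(\gamma)p_\phi D_\infty,\qquad \frac{R_{T^n_\phi}}{n}\to\Lambda p_\phi D_\infty,\qquad \frac{T^n_\phi}{n\log n}\to\frac{4}{\sigma^2}p_\phi D_\infty .
\]
\end{theo}

The main result concerns the whole range.

\begin{theo}\label{thR}
As $n\to\infty$, $\displaystyle\ \frac{\log n}{n}R_n\to\frac{\sigma^2}{4}\Lambda$ in $\p^*$-probability.
\end{theo}

The last limit in Theorem \ref{thK} is due to \cite{HS}, and the other limits to \cite{AC}. All of them are proved here. In \cite{AC}, $\lambda$ is expressed through two Brownian meanders; we have not seen the formula $\lambda=\Lambda\Theta$ elsewhere. That paper also describes the potential along typical visited rays, a question which we leave aside.

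\subsection{A branching point of view}

Let $\rho_n$ be the time of the $n$-th visit to $\pa{\phi}$. The \emph{type} $Z_x$ of $x\in\T$ is the number of jumps from $x$ to $\pa{x}$ up to time $\rho_n$. Then $Z_\phi=n$ and, for $n\ge2$,
\begin{equation}\label{sums}
\rho_n=2\sum_{x\in\T}Z_x-1,\qquad R_{\rho_n}=\sum_{x\in\T}\un_{\{Z_x\ge1\}},\qquad N_{\rho_n}(\ell)=\sum_{|x|=\ell}\un_{\{Z_x\ge1\}}.
\end{equation}
The three theorems follow by monotonicity from the next statement.

\begin{prop}\label{main}
As $n\to\infty$ and $\ell/(\log n)^2\to\gamma\in(0,\infty)$, in $\p$-probability,
\[
\frac{R_{\rho_n}}{n}\to\Lambda D_\infty,\qquad \frac{\rho_n}{n\log n}\to\frac{4}{\sigma^2}D_\infty,\qquad \frac{(\log n)^2}{n}N_{\rho_n}(\ell)\to\lambda(\gamma)D_\infty .
\]
\end{prop}

The types form a multi-type Galton-Watson tree \cite{AdR}; let us recall why. Generate the successive jumps out of each $x$ with independent Poisson clocks, of rate $1$ for $\pa{x}$ and of rate $e^{V(x)-V(z)}$ for a child $z$. Up to time $\rho_n$, the last jump out of a visited vertex goes to its parent. So $Z_z$ is the number of rings of the clock of $z$ before the $Z_x$-th ring of the clock of $\pa{x}$.

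Write $\p_j$ for the annealed law of the marked tree when $Z_\phi=j$, let $\F_k:=\sigma((x,V(x),Z_x);|x|\le k)$, and let $\Gamma_j$ be the sum of the first $j$ terms of an independent sequence of i.i.d.\ standard exponential variables. The construction shows two things.
\begin{itemize}
\item Given $\F_k$, the subtrees rooted in generation $k$ are independent, and the one rooted at $x$ has law $\p_{Z_x}$ after a shift of the potential. (Descendants of a vertex of type $0$ have type $0$.)
\item Under $\p_j$, given $\en$ and $\Gamma_j$, the $Z_x$ with $|x|=1$ are independent Poisson variables with means $\Gamma_je^{-V(x)}$.
\end{itemize}

Define the law of $\xi$ by $\rE[g(\xi)]=\bE[\sum_{|x|=1}e^{-V(x)}g(V(x))]$. Let $\Pi$ be a Poisson process of rate $1$, with $\xi$, $\Pi$ and $(\Gamma_j)$ independent. Let $(Y_k)$ be the Markov chain on $\{1,2,\dots\}$ whose step is
\begin{equation}\label{step}
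j\longmapsto 1+\Pi(\Gamma_{j+1}e^{-\xi}).
\end{equation}
We denote by $Q$ its transition operator and by $\rP_j$ its law when $Y_0=j$. Since $\rE[\Pi(t)g(\Pi(t))]=t\,\rE[g(1+\Pi(t))]$ and $\rE[\Gamma_jg(\Gamma_j)]=j\,\rE[g(\Gamma_{j+1})]$, we have $\e_j[\sum_{|x|=1}Z_xg(Z_x)]=j\,Qg(j)$. Iterating, we get the many-to-one formula: for $F\ge0$,
\begin{equation}\label{m2o}
\e_j\Big[\sum_{|x|=k}Z_x\,F(Z_{x_0},\dots,Z_{x_k})\Big]=j\,\rE_j\big[F(Y_0,\dots,Y_k)\big].
\end{equation}

\subsection{Sketch of proofs and organization of the paper}

We kill the vertices whose type exceeds $n$, starting from a large generation $k$. A vertex $x$ of that generation has type close to $ne^{-V(x)}$, so on the logarithmic scale it lies at distance about $V(x)$ from the barrier. By \eqref{m2o} and optional stopping, the mean contribution of its subtree to each sum in \eqref{sums} is, after normalization, proportional to $Z_xV(x)$. The variance of this contribution is at most $CnZ_x$, and the subtree reaches the barrier with probability at most $Z_x/n$. Summing over $x$, the mean is a multiple of $nD_k$, whereas the errors are controlled by $W_k$. Fact \ref{fact} then concludes. As terms of order $W_k$ can be neglected, crude bounds suffice near the barrier, and no renewal function or ballot estimate is needed.

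Several ingredients come from earlier work. The branching structure of edge local times was used on $\mathbb Z$ by Kesten, Kozlov and Spitzer \cite{KKS}. The chain $Y$, formula \eqref{m2o} and regeneration at type $1$ are taken from A\"id\'ekon and de Raph\'elis \cite{AdR,dR}, who treat the diffusive and subdiffusive regimes. Our barrier is the analogue, for types, of the barrier that \cite{HS} puts on the potential. Lowering it by a power of $\log n$ to control a variance is an idea of \cite{AC}. Imposing a barrier only after a large generation is a device of Boutaud and Maillard \cite{BM}, whose method was applied to the heavy range in \cite{Che22}. What we add is the analysis of the killed chain in the boundary case, and the variance bound.

\emph{Section \ref{sec2}} states three estimates and deduces the theorems from them. \emph{Section \ref{sec3}} proves the two estimates on the killed chain, and \emph{Section \ref{sec4}} proves the variance bound. The \emph{Appendix} contains elementary computations on one step of $Y$. For Theorem \ref{thR} alone, Proposition \ref{local} and Sections \ref{sec2.3} and \ref{sec3.2} can be skipped.

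Throughout, $n$ is large enough. The positive constants $c$ and $C$ may vary between occurrences, and depend only on the law of the environment and on fixed parameters such as $\gamma$.

\section{Proof of the theorems}\label{sec2}

\subsection{Truncated sums and their moments}

We use harmonic numbers in place of the logarithm. Let
\[
h(j):=\sum_{i=1}^{j-1}\frac1i\in[\log j,\,1+\log j],\qquad L:=h(n)+1\sim\log n,\qquad a(j):=L-h(j).
\]
For $1\le j\le n$, the number $a(j)\in[1,L]$ measures the distance from $j$ to the barrier. Put
\[
\tau:=\inf\{k\ge0:Y_k>n\},\qquad u_k(j):=\rE_j\Big[\frac1{Y_k};\tau>k\Big],\qquad U(j):=\sum_{k\ge0}u_k(j),
\]
and let $\cT:=\{x:1\le Z_z\le n\text{ for all }z\le x\}$ be the killed tree. By \eqref{m2o}, under $\p_j$, its $k$-th generation has mean size $ju_k(j)$.

\begin{prop}\label{green}
Uniformly in $1\le j\le n$,
\[
U(j)=\Lambda a(j)+O(1),\qquad \sigma^2\rE_j[\tau]=a(j)\big(2L-a(j)\big)+O(L)+o\big(a(j)L\big).
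\]
In particular $U(j)\le Ca(j)$ and $\rE_j[\tau]\le Ca(j)L$.
\end{prop}

For single generations, let $\Omega:=\{\pi/2,3\pi/2,5\pi/2,\dots\}$ and, for $t>0$ and $\alpha,\beta\in[0,1]$,
\[
q_t(\alpha,\beta):=2\sum_{\omega\in\Omega}e^{-\sigma^2\omega^2t/2}\,\frac{\cos\omega\alpha}{1-\alpha}\,\cos\omega\beta .
\]
At $\alpha=1$ the fraction is replaced by its limit $\omega\sin\omega$. Thus $q$ is continuous and $\frac{\sigma^2}{2}q_t(1,0)=\Theta(t)$.

\begin{prop}\label{local}
{\rm(i)} For $k\ge1$ and $1\le j\le n$, we have $u_k(j)\le Ca(j)L^2/k^2$.

{\rm(ii)} Let $k=k(n)$ and $j=j(n)\le n$ satisfy $k/L^2\to t\in(0,\infty)$, $a(j)\to\infty$ and $h(j)/L\to\alpha\in[0,1]$. Then
\[
\frac{L^2}{a(j)}u_k(j)\to\frac{\Lambda\sigma^2}{2}\,q_t(\alpha,0).
\]
\end{prop}

One variance bound covers all the sums that we need. Given weights $w_k(i)\ge0$, set
\[
M_k(i):=\rE_i\Big[\sum_{s<\tau}w_{k+s}(Y_s)\Big].
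\]

\begin{prop}\label{var}
Suppose that $M_k(i)\le B\,a(i)$ for all $k\ge0$ and $1\le i\le n$. Then, for $1\le j\le n$, the sum $S:=\sum_{x\in\cT}Z_xw_{|x|}(Z_x)$ satisfies
\[
\e_j[S]=jM_0(j),\qquad \Var_j(S)\le CB^2nj,
\]
where $C$ does not depend on the weights.
\end{prop}

\subsection{Convergence of $R_{\rho_n}$ and $\rho_n$}\label{sec2.2}

We prove the first two limits of Proposition \ref{main}. Here and in Section \ref{sec2.3}, limits of random variables are in $\p$-probability.

\medskip\noindent\textbf{The first generations.} Given $\en$, the type $Z_x$ is a sum over $n$ excursions of i.i.d.\ variables with mean $e^{-V(x)}$. Hence $Z_x/n\to e^{-V(x)}$. Generations are finite, so for each fixed $k\ge1$ the following holds with probability tending to $1$:
\begin{equation}\label{start}
\begin{gathered}
|\log(Z_x/n)+V(x)|\le1/k\quad\text{and}\quad V(x)\le\sqrt L\qquad\text{for all }|x|=k,\\
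\#\{x:|x|<k\}\le\sqrt n,\qquad \sum_{|x|<k}Z_x\le n\sqrt L .
\end{gathered}
\end{equation}
By a diagonal argument this remains true for some deterministic $k=k(n)\to\infty$ with $k\le L$, which we now fix.

On the event \eqref{start}, $|a(Z_x)-V(x)|\le3$ for $|x|=k$. Moreover $W_k\to0$ forces $\min_{|x|=k}V(x)\to\infty$. So Fact \ref{fact} gives
\begin{equation}\label{four}
\frac1n\sum_{|x|=k}Z_x\to0,\quad\ \frac1n\sum_{|x|=k}Z_xa(Z_x)\to D_\infty,\quad\ \min_{|x|=k}a(Z_x)\to\infty,\quad\ \max_{|x|=k}\frac{a(Z_x)}{L}\to0,
\end{equation}
with $\min\emptyset=\infty$ and $\max\emptyset=0$. From now on we work on the $\F_k$-measurable event that $1\le Z_x\le n$ for all $|x|=k$, whose probability tends to $1$.

\medskip\noindent\textbf{The barrier is not reached.} Apply \eqref{m2o} to the vertices that are the first on their ancestral line to have a type larger than $n$. Markov's inequality gives
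\[
\p_j(\exists x:Z_x>n)\le\frac jn\,\rP_j(\tau<\infty)\le\frac jn .
\]
Sum this bound over generation $k$ and use \eqref{four}. With probability tending to $1$, the set of visited vertices of generation at least $k$ is exactly
\[
\A:=\{x:\ |x|\ge k,\ 1\le Z_z\le n\text{ whenever }x_k\le z\le x\}.
\]

\medskip\noindent\textbf{A law of large numbers.} Consider weights, depending on $n$, such that $M_s(i)\le Ca(i)$ for all $s\ge0$ and $i\le n$. Suppose that $M_k(j)/a(j)\to b$ for every sequence $j=j(n)$ with $a(j)\to\infty$ and $a(j)/L\to0$. We claim that
\begin{equation}\label{lln}
\frac1n\sum_{x\in\A}Z_xw_{|x|}(Z_x)\to b\,D_\infty .
\end{equation}
Apply Proposition \ref{var} to each subtree rooted in generation $k$. Given $\F_k$, the left-hand side has mean $n^{-1}\sum_{|x|=k}Z_xM_k(Z_x)$ and variance at most $Cn^{-1}\sum_{|x|=k}Z_x$. By \eqref{four}, the mean tends to $bD_\infty$ and the variance tends to $0$. Chebyshev's inequality proves \eqref{lln}.

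By Proposition \ref{green}, we may take $w_s(i)=1/i$, for which $M_s=U$ and $b=\Lambda$. We may also take $w_s(i)=1/L$, for which $M_s(i)=\rE_i[\tau]/L$ and $b=2/\sigma^2$. Therefore
\[
\frac{\#\A}{n}\to\Lambda D_\infty,\qquad \frac1{nL}\sum_{x\in\A}Z_x\to\frac{2}{\sigma^2}D_\infty .
\]
The generations before $k$ are negligible by \eqref{start}, so \eqref{sums} yields the first two limits of Proposition \ref{main}. \hfill$\square$

\subsection{Convergence of $N_{\rho_n}(\ell)$}\label{sec2.3}

With probability tending to $1$, $N_{\rho_n}(\ell)$ equals $K:=\#\{x\in\A:|x|=\ell\}$. Let $m:=\lfloor\ell/2\rfloor$, $r:=\ell-m$, and
\[
S:=\e[K\mid\F_r]=\sum_{x\in\A,\,|x|=r}Z_xu_m(Z_x).
\]
For the weights $w_s=L^2u_m\un_{\{s=r\}}$ we have $M_s=L^2u_{\ell-s}\un_{\{s\le r\}}$. By Proposition \ref{local}, used with $\alpha=1$, these weights satisfy the conditions of \eqref{lln} with $b=\lambda(\gamma)$. Hence $L^2S/n\to\lambda(\gamma)D_\infty$, and it remains to show that $L^2(K-S)/n\to0$.

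For this we lower the barrier to $n':=\lfloor n/L^5\rfloor$ from generation $r$ on. Let $K'$ be the number of vertices $x$ counted in $K$ such that $Z_z\le n'$ whenever $x_r\le z\le x$. Let $u'_m\le u_m$ be defined with $n'$ in place of $n$. Then
\[
S':=\e[K'\mid\F_r]=\sum_{x\in\A,\,|x|=r}Z_xu'_m(Z_x).
\]

We first check that $\delta_n:=L\max_{j\le n}(u_m(j)-u'_m(j))\to0$. By compactness it is enough to consider sequences $j\le n$ with $h(j)/L\to\alpha\in[0,1]$. If $\alpha<1$, then $Lu_m(j)$ and $Lu'_m(j)$ have the same limit by Proposition \ref{local}(ii), because $\log n'\sim\log n$. If $\alpha=1$, both tend to $0$ by Proposition \ref{local}(i).

Proposition \ref{green} and Markov's inequality give $\rP_j(\tau>r-k)\le Ca(j)/L$. So, by \eqref{m2o},
\[
\e[K-K'\mid\F_k]=\e[S-S'\mid\F_k]\le\frac{\delta_n}{L}\sum_{|x|=k}Z_x\rP_{Z_x}(\tau>r-k)\le\frac{C\delta_n}{L^2}\sum_{|x|=k}Z_xa(Z_x).
\]
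By \eqref{four}, the nonnegative variables $K-K'$ and $S-S'$ are therefore $o(n/L^2)$ in probability.

Finally, apply Proposition \ref{var} with barrier $n'$, weights $w_s(i)=\un_{\{s=m\}}/i$ and $B=1$ to the subtrees rooted in generation $r$:
\[
\e\big[(K'-S')^2\big]\le Cn'\,\e\Big[\sum_{|x|=r}Z_x\Big]=Cn'n=o(n^2/L^4).
\]
Thus $L^2(K-S)/n\to0$, and Proposition \ref{main} is proved. \hfill$\square$

\subsection{Change of time: proofs of Theorems \ref{thN}, \ref{thK} and \ref{thR}}\label{sec2.4}

For a rational $b>0$, let $t_b:=\rho_{\lfloor bn/\log n\rfloor}$. By Proposition \ref{main}, in probability,
\[
\frac{t_b}{n}\to\frac{4bD_\infty}{\sigma^2},\qquad \frac{\log n}{n}R_{t_b}\to b\Lambda D_\infty,\qquad \frac{(\log n)^3}{n}N_{t_b}(\ell)\to b\lambda(\gamma)D_\infty .
\]
Every subsequence has a further subsequence along which these limits hold almost surely, for all rational $b$ at once. On the survival set, $b_*:=\sigma^2/(4D_\infty)$ is positive and finite. If $b<b_*<b'$, then eventually $t_b<n<t_{b'}$. Both $R_t$ and $N_t(\ell)$ are nondecreasing in $t$, so letting $b$ and $b'$ tend to $b_*$ proves Theorems \ref{thN} and \ref{thR}.

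Given $\en$, each excursion from $\phi$ is a visit to $\pa{\phi}$ with probability $p_\phi$, independently of the others. So almost surely, if $b<p_\phi<b'$, then eventually $\rho_{\lfloor bn\rfloor}<T^n_\phi<\rho_{\lfloor b'n\rfloor}$. The same argument proves Theorem \ref{thK}. \hfill$\square$

\section{Asymptotics of the killed chain}\label{sec3}

Let $\varepsilon:=\theta/2$, $f(j):=1/j$, $d:=Qh-h$ and $\Delta:=h(Y_1)-h(Y_0)$. The next lemma is proved in the Appendix.

\begin{lem}\label{one}
{\rm(a)} $f\le d\le(1+\mu)f$.

{\rm(b)} $\sup_j\rE_j[|\Delta|^3]<\infty$, and $\rE_j[\Delta^2]\to\sigma^2$ as $j\to\infty$.

{\rm(c)} $\inf_j\rE_j[(Y_1/j)^\varepsilon]>1$ and $\sup_j\rE_j[(Y_1/j)^{2\varepsilon}]<\infty$.

{\rm(d)} $cf(j)\le Qf(j)-f(j)+C\,\rP_j(Y_1=1)$ for all $j\ge1$.
\end{lem}

\subsection{Green function and lifetime: proof of Proposition \ref{green}}

We start with the behavior of the chain near the barrier.

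\begin{lem}\label{over}
For $1\le j\le n$, we have $\rE_j[\sum_{k<\tau}Y_k^\varepsilon]\le Cn^\varepsilon$ and $\rE_j[(h(Y_\tau)-L)^2]\le C$.
\end{lem}

\begin{proof}
Let $1+2c$ be the infimum in Lemma \ref{one}(c), and let $g(i):=\min(i,An)^\varepsilon$ with $A\ge1$. We have $g(i)\ge i^\varepsilon-(An)^{-\varepsilon}i^{2\varepsilon}$ for all $i$. So, if the constant $A$ is large enough,
\[
Qg(i)-g(i)\ge(2c-CA^{-\varepsilon})\,i^\varepsilon\ge c\,i^\varepsilon\qquad\text{for }i\le n .
\]
Since $0\le g\le(An)^\varepsilon$, optional stopping gives the first bound. In particular $\rE_j[\tau]<\infty$. Next,
\[
\rE_j[Y_\tau^\varepsilon]\le\rE_j\Big[\sum_{k<\tau}Y_{k+1}^\varepsilon\Big]\le C\,\rE_j\Big[\sum_{k<\tau}Y_k^\varepsilon\Big]\le Cn^\varepsilon .
\]
The second bound follows, because $|h(Y_\tau)-L|\le1+\log(Y_\tau/n)$.
\end{proof}

As $\tau$ is integrable and the chain stays in a finite set before $\tau$, every function $G$ with $Q|G|<\infty$ satisfies
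\begin{equation}\label{dynkin}
\rE_j[G(Y_\tau)]-G(j)=\rE_j\Big[\sum_{k<\tau}(QG-G)(Y_k)\Big].
\end{equation}

\medskip\noindent\textbf{Estimate of $U$.} Let $H:=\inf\{k\ge1:Y_k=1\}$ and $\G g(j):=\rE_j[\sum_{k<H}g(Y_k)]$ for the chain without killing. Summing Lemma \ref{one}(d) along the path up to time $H\wedge s$ gives
\[
c\,\rE_j\Big[\sum_{k<H\wedge s}f(Y_k)\Big]\le\rE_j[f(Y_{H\wedge s})]+C\,\rP_j(H\le s)\le1+C .
\]
So $\G f$ is bounded, and so is $\G d$ by Lemma \ref{one}(a). Define
\begin{equation}\label{Lambda}
\Lambda:=\frac{\G f(1)}{\G d(1)}\in\Big[\frac1{1+\mu},1\Big].
\end{equation}
The bounded function $\chi:=\G f-\Lambda\G d$ vanishes at $1$. Conditioning on the first step therefore gives $\chi=f-\Lambda d+Q\chi$. Hence $G:=\Lambda h-\chi$ solves $QG-G=f$. By \eqref{dynkin} and Lemma \ref{over},
\[
U(j)=\rE_j[G(Y_\tau)]-G(j)=\Lambda a(j)+O(1).
\]

\medskip\noindent\textbf{Estimate of $\rE_j[\tau]$.} Fix $g\in C^3(\mathbb R)$ such that $g'(0)=0$ and $g''$, $g'''$ are bounded. Put
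\begin{equation}\label{eta}
G(i):=g(h(i)/L),\qquad \eta(i):=QG(i)-G(i)-\frac{\sigma^2}{2L^2}\,g''(h(i)/L).
\end{equation}
Taylor's formula, the bound $|g'(\beta)|\le C|\beta|$ and Lemma \ref{one}(b) give
\[
L^2|\eta(i)|\le C\big(h(i)d(i)+|\rE_i[\Delta^2]-\sigma^2|+1/L\big).
\]
The first two terms tend to $0$ as $i\to\infty$. So for each $\delta>0$ there is $C_\delta$ such that $L^2|\eta(i)|\le\delta+C_\delta/i$ for all $i$, once $n$ is large. Consequently
\begin{equation}\label{err}
L^2\,\rE_j\Big[\sum_{k<\tau}|\eta(Y_k)|\Big]\le\delta\,\rE_j[\tau]+C_\delta U(j).
\end{equation}
Take $g(\beta)=\beta^2$ in \eqref{dynkin}. By Lemma \ref{over}, $\rE_j[h(Y_\tau)^2]-h(j)^2=a(j)(2L-a(j))+O(L)$, and thus
\[
\big|\sigma^2\rE_j[\tau]-a(j)(2L-a(j))\big|\le CL+\delta\,\rE_j[\tau]+C_\delta U(j).
\]
Recall that $U(j)\le Ca(j)$. The choice $\delta=\sigma^2/2$ gives $\rE_j[\tau]\le Ca(j)L$. Since $\delta$ is arbitrary, the right-hand side of \eqref{err} can then be replaced by $o(a(j)L)$, uniformly in $j\le n$. This completes the proof. \hfill$\square$

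\subsection{A local limit: proof of Proposition \ref{local}}\label{sec3.2}

\textbf{Proof of (i).} The random map \eqref{step} is nondecreasing in $j$. Chains driven by the same maps stay ordered, so $u_m(j)$ is nonincreasing in $j$. By the Markov property,
\begin{equation}\label{markov}
u_{r+m}(j)=\rE_j[u_m(Y_r);\tau>r]\le\rP_j(\tau>r)\,u_m(1).
\end{equation}
In particular $u_m(1)$ is nonincreasing in $m$, so $u_m(1)\le U(1)/(m+1)\le CL/(m+1)$. Also $\rP_j(\tau>r)\le Ca(j)L/(r+1)$. Taking $m=\lfloor k/2\rfloor$ and $r=k-m$ proves (i).

\medskip\noindent\textbf{Proof of (ii).} We find the limit of the killed law of $h(Y_r)/L$ and deduce the limit of the tail sums of $(u_r(j))_r$. Monotonicity then allows us to differentiate. Write $a=a(j)$ and define measures on $[0,1]$ by
\[
\nu_r(\cdot):=\frac La\,\rP_j\big(h(Y_r)/L\in\cdot\,,\ \tau>r\big).
\]

\emph{Step 1.} Suppose that $r/L^2\to s\in(0,\infty)$. The total mass of $\nu_r$ is bounded, by Proposition \ref{green}. We claim that, for every $g\in C[0,1]$ with $g(1)=0$,
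\begin{equation}\label{law}
\int g\,d\nu_r\to\int_0^1g(\beta)\,q_s(\alpha,\beta)\,d\beta .
\end{equation}
Such a $g$ extends to a continuous even function with $g(\beta+2)=-g(\beta)$. By Fej\'er's theorem it is a uniform limit of linear combinations of the functions $\cos\omega\beta$, $\omega\in\Omega$. So we may assume that $g(\beta)=\cos\omega\beta$.

Then \eqref{eta} reads $QG=\kappa G+\eta$, where $\kappa:=1-\sigma^2\omega^2/(2L^2)\in(0,1)$. The numbers $b_i:=\rE_j[G(Y_i);\tau>i]$ satisfy
\[
b_{i+1}=\kappa b_i+\rE_j[\eta(Y_i);\tau>i]-\rE_j[G(Y_\tau);\tau=i+1].
\]
Since $\cos\omega=0$, we have $|G(Y_\tau)|\le\omega|h(Y_\tau)-L|/L$. By \eqref{err}, Lemma \ref{over} and the assumption $a\to\infty$,
\[
|b_r-\kappa^rb_0|\le\rE_j\Big[\sum_{i<\tau}|\eta(Y_i)|\Big]+\rE_j\big[|G(Y_\tau)|\big]=o(a/L).
\]
As $a/L=1-h(j)/L$, it follows that $\int g\,d\nu_r=Lb_r/a\to e^{-\sigma^2\omega^2s/2}\frac{\cos\omega\alpha}{1-\alpha}$. This is \eqref{law}, because the functions $\sqrt2\cos\omega\beta$ are orthonormal on $[0,1]$.

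\emph{Step 2.} For $r$ as in Step 1, the Markov property, Proposition \ref{green} and \eqref{law} give
\begin{equation}\label{tail}
\frac1a\sum_{i\ge r}u_i(j)=\frac1a\,\rE_j[U(Y_r);\tau>r]=\Lambda\int(1-\beta)\,\nu_r(d\beta)+O(1/L)\to\Psi(s),
\end{equation}
where $\Psi(s):=\Lambda\int_0^1(1-\beta)q_s(\alpha,\beta)\,d\beta$. Since $\int_0^1(1-\beta)\cos\omega\beta\,d\beta=\omega^{-2}$, we have
\[
-\Psi'(s)=\frac{\Lambda\sigma^2}{2}\,q_s(\alpha,0).
\]

\emph{Step 3.} Let $m:=\lfloor k/2\rfloor$ and $v_n(\beta):=L\max\{u_m(i):h(i)\ge\beta L\}$ for $\beta\in[0,1]$. The function $v_n$ is nonincreasing, $v_n(h(i)/L)=Lu_m(i)$ for $i\le n$, and $0\le v_n(\beta)\le C(1-\beta)$ by (i). By Helly's theorem, every subsequence has a further subsequence along which $v_n$ converges pointwise to some $v$. Along it, whenever $r/L^2\to s\in(0,\infty)$,
\begin{equation}\label{helly}
\frac{L^2}{a}u_{r+m}(j)=\int v_n\,d\nu_r\to\Phi(s):=\int_0^1v(\beta)\,q_s(\alpha,\beta)\,d\beta .
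\end{equation}
The equality comes from \eqref{markov}. For the limit, note that $[1-\delta,1]$ contributes $O(\delta)$. On $[0,1-\delta]$, bound the monotone function $v_n$ above and below by step functions on a fine grid, and use that the limit in \eqref{law} has a bounded density.

The left-hand side of \eqref{helly} is bounded uniformly in $r$, by (i). Sum it over $sL^2\le r<s'L^2$ and divide by $L^2$. Dominated convergence and \eqref{tail} give
\[
\int_s^{s'}\Phi=\Psi(s+t/2)-\Psi(s'+t/2)\qquad\text{for }0<s<s'.
\]
As $\Phi$ is continuous, $\Phi(s)=-\Psi'(s+t/2)$. Taking $r=k-m$ in \eqref{helly}, we obtain $L^2u_k(j)/a\to-\Psi'(t)$. This limit does not depend on the subsequence, which proves (ii). \hfill$\square$

\begin{rem}\rm
By \eqref{tail} with $\alpha=1$, we can also apply \eqref{lln} to $w_s(i)=\un_{\{s\ge\ell\}}/i$, with $b=\int_\gamma^\infty\lambda$. The change of time of Section \ref{sec2.4} then shows that $\sum_{m\ge\ell}N_n(m)/R_n\to\int_\gamma^\infty\Theta$ in $\p^*$-probability. In particular the non-critical generations are negligible, as was shown in \cite{AC}.
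\end{rem}

\section{Variance of the truncated sums: proof of Proposition \ref{var}}\label{sec4}

We first bound the contribution of one family. We claim that, for $1\le i\le n$,
\begin{equation}\label{family}
\e_i\Big[\Big(\sum_{|z|=1,\,z\in\cT}Z_za(Z_z)\Big)^2\Big]\le Ci^2a(i)^2\le Cn^{1-\varepsilon}i^{1+\varepsilon}.
\end{equation}
The second inequality holds because $a(i)\le2+\log(n/i)$ and $\varepsilon\le1/2$. For the first, the inequality $1+\log t\le t$ gives
\[
a(Z_z)\le a(i)+1+\log(i/Z_z)\le a(i)+V(z)+ie^{-V(z)}/Z_z .
\]
Hence $Z_za(Z_z)\le a(i)c_zZ_z+ie^{-V(z)}$, where $c_z:=1+|V(z)|$. From the Poisson description of the first generation,
\[
\e_i\Big[\Big(\sum_{|z|=1}c_zZ_z\Big)^2\Big]=i(i+1)\,\bE\Big[\Big(\sum_{|z|=1}c_ze^{-V(z)}\Big)^2\Big]+i\,\bE\Big[\sum_{|z|=1}c_z^2e^{-V(z)}\Big]\le Ci^2,
\]
by \eqref{H2} and $\sigma^2<\infty$. Since \eqref{H2} also gives $\bE[W_1^2]<\infty$, this proves \eqref{family}.

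The formula $\e_j[S]=jM_0(j)$ follows from \eqref{m2o}. By the branching property, the martingale $S_k:=\e_j[S\mid\F_k]$ is
\[
S_k=\sum_{x\in\cT,\,|x|<k}Z_xw_{|x|}(Z_x)+\sum_{x\in\cT,\,|x|=k}Z_xM_k(Z_x).
\]
For $x\in\cT$, let $\Sigma_x$ be the sum of $Z_zM_{|z|}(Z_z)$ over the children $z$ of $x$ in $\cT$. Then $S_{k+1}$ is an $\F_k$-measurable variable plus $\sum_{x\in\cT,|x|=k}\Sigma_x$, and these $\Sigma_x$ are independent given $\F_k$. Therefore
\[
\e_j[(S_{k+1}-S_k)^2]\le\e_j\Big[\sum_{x\in\cT,\,|x|=k}\Sigma_x^2\Big].
\]
The martingale converges to $S$ and its increments are orthogonal. Using successively \eqref{family}, \eqref{m2o} and Lemma \ref{over}, we conclude that
\[
\Var_j(S)\le CB^2n^{1-\varepsilon}\,\e_j\Big[\sum_{x\in\cT}Z_x^{1+\varepsilon}\Big]=CB^2n^{1-\varepsilon}j\,\rE_j\Big[\sum_{k<\tau}Y_k^\varepsilon\Big]\le CB^2nj .
\]
\hfill$\square$

\appendix
\section{Appendix: proof of Lemma \ref{one}}

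By \eqref{H1} and \eqref{H2},
\[
\rE[\xi]=0,\qquad \rE[\xi^2]=\sigma^2,\qquad \rE[e^\xi]=\mu>1,\qquad \rE[e^{-\theta\xi}]<\infty .
\]
In particular $\xi$ is not constant. We realize $Y_1$ under $\rP_j$ as $1+\Pi(\zeta)$, with $\zeta:=\Gamma_{j+1}e^{-\xi}$. By the law of large numbers, $Y_1/j\to e^{-\xi}$ almost surely as $j\to\infty$. Writing $\gamma_0$ for Euler's constant, we have the standard identities
\[
\rE\Big[\frac1{1+\Pi(t)}\Big]=\frac{1-e^{-t}}{t},\qquad \rE\Big[\frac1{\Gamma_{j+1}}\Big]=\frac1j,\qquad \rE[\log\Gamma_{j+1}]=h(j+1)-\gamma_0 .
\]

\begin{proof}[Proof of (a)]
The derivative of $t\mapsto\rE[h(1+\Pi(t))]$ is $\rE[1/(1+\Pi(t))]$. Hence
\[
\rE[h(1+\Pi(t))]=\int_0^t\frac{1-e^{-s}}{s}\,ds=\log t+\gamma_0+\int_t^\infty\frac{e^{-s}}{s}\,ds ,
\]
and the last integral lies in $[0,1/t]$. Take $t=\zeta$ and average. Since $\rE[\xi]=0$ and $\rE[1/\zeta]=\mu/j$, we get $0\le Qh(j)-h(j+1)\le\mu/j$. This is (a), as $h(j+1)-h(j)=1/j$.
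\end{proof}

\begin{proof}[Proof of (b) and (c)]
We have $\rE_j[j/Y_1\mid\xi]\le e^\xi$ and $\rE_j[Y_1/j\mid\xi]\le1+2e^{-\xi}$. Apply Jensen's inequality given $\xi$, to the convex function $t^{-\varepsilon}$ and to the concave function $t^\theta$:
\[
\rE_j[(Y_1/j)^\varepsilon]\ge\rE[e^{-\varepsilon\xi}]>1,\qquad \rE_j[(Y_1/j)^\theta]\le\rE[(1+2e^{-\xi})^\theta]<\infty .
\]
This is (c). Together with $\rE_j[j/Y_1]\le\mu$ and $|\Delta-\log(Y_1/j)|\le1$, it gives $\sup_j\rE_j[e^{\theta|\Delta|}]<\infty$. Since $h(i)-\log i$ converges, $\Delta\to-\xi$ almost surely as $j\to\infty$. So (b) follows by uniform integrability.
\end{proof}

\begin{proof}[Proof of (d)]
By Fatou's lemma, $\liminf_j\,jQf(j)\ge\rE[e^\xi]>1$. So $Qf-f\ge cf$ outside a finite set. On that finite set $\rP_j(Y_1=1)=\rE[e^{-\zeta}]$ is bounded away from $0$, and it suffices to take $C$ large.
\end{proof}

\end{document}
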